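\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Degrees of Recurrences for Sums of Powers of Binomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degrees of the polynomial coefficients in linear recurrences for
$A(n)=\sum_k\binom nk^s$. Franel expected a recurrence of order
$m=\lfloor (s+1)/2\rfloor$ and degree $s-1$. The degree is known to be larger
for $s=5$, and Bostan has conjectured a formula for it which grows like
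$s^3/24$. We prove, for every $s\ge2$, that Bostan's formula is an upper bound.
This is the first case of a bound valid for every order $R\ge m$. We also
determine the least degree of a recurrence of unrestricted order. It is
$\lfloor m^2/2\rfloor$ for odd $s$ and $m(m+1)/2$ for even $s$, and it equals
the order of the minimal differential equation of the generating function.
We do not prove that Bostan's bound is attained for every $s$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{\textbf{Introduction}}

The sums of powers of binomial coefficients
\[
A(n)=A^{(s)}(n)=\sum_{k=0}^n\binom nk^s
\]
are among the oldest examples of sequences which satisfy linear recurrences
with polynomial coefficients. Franel found the recurrences for $s=3$ and $s=4$
in 1894 and 1895 \cite{Fr1}, \cite{Fr2}. From these he predicted that in general
there is a recurrence of order $\lfloor(s+1)/2\rfloor$ whose coefficients have
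degree $s-1$. The same sums have since appeared in rational approximations to
zeta values \cite{SZ}, and as coefficients of periods of Calabi-Yau manifolds.

The existence of a recurrence of the predicted order was proved by Stoll
\cite{St}, after earlier work of Cusick \cite{Cu}. Straub and Zudilin \cite{SZ}
showed that creative telescoping cannot produce a smaller order. The prediction
for the degree, on the other hand, is wrong: the recurrences computed by
Perlstadt \cite{Pe} for $s=5$ and $s=6$ have degrees $6$ and $9$. On the basis
of computations for larger $s$, Bostan proposed a formula for the degree which
is cubic in $s$. It is recorded in \cite{SZ}.

This paper is concerned with the degree. We prove that a recurrence within
Bostan's bound exists for every $s$, and we show how the bound decreases when a
larger order is allowed. We also find the exact minimum of the degree over all
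orders. In particular, Franel's degree $s-1$ can be achieved, at some order, if
and only if $s\le5$. One half of Bostan's conjecture remains open, namely that
the degree at order $\lfloor(s+1)/2\rfloor$ is never smaller than his formula.

Cramer's rule gives a recurrence whose degree is about three times too large.
Our main task is to locate a large common factor of its coefficients. We find
this factor with a hypergeometric series taking values in
$H^*(\PP^{s-1}\times\PP^{s-1},\Q)$. The multiplicities of its roots are governed
by the Lefschetz decomposition of the symmetric part of this ring.

\medskip
In Section 2 we fix the notation, state the results, and describe the earlier
techniques which we use. In Section 3 we express recurrences as linear relations
in a vector space over $\Q(N)$. In Section 4 we study this space near the
non-negative integers. The upper bounds are proved in Section 5, and the lower
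bound in Section 6. In Section 7 we describe what is left of Bostan's conjecture.

\section{\textbf{Background and summary of the results}}

\subsection{Recurrences and Bostan's formula}
We fix $s\ge2$ and write
\[
m=\Bigl\lfloor\frac{s+1}2\Bigr\rfloor,\qquad s=2m-1+e\quad(e\in\{0,1\}).
\]
We set $A(n)=0$ for $n<0$. A \emph{recurrence of order at most $R$} is a non-zero
vector $(c_0,\dots,c_R)\in\Q[N]^{R+1}$ such that
\begin{equation}\label{eq:rec}
c_0(n)A(n)+c_1(n)A(n-1)+\dots+c_R(n)A(n-R)=0
\end{equation}
for all large integers $n$. Its \emph{degree} is $\max_i\deg c_i$. Complex
coefficients give nothing more, since we may apply a $\Q$-linear functional
$\mathbb C\to\Q$ to \eqref{eq:rec}.

Bostan's conjecture says that the recurrence of order $m$, with common factors
removed, has degree
\begin{equation}\label{eq:bostan}
d(s)=\begin{cases}
\frac13m(m^2-1)+1&(s\text{ even}),\\[3pt]
\frac13m^3-\frac12m^2+\frac23m+\frac14\bigl((-1)^m-1\bigr)&(s\text{ odd}).
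\end{cases}
\end{equation}
It will be convenient to split this number into two parts. For $0\le j<m$ we put
\[
\theta_j=s-1-4j,\qquad\theta_j^{\pm}=\max(\pm\theta_j,0),
\]
and we define
\begin{equation}\label{eq:lk}
\begin{aligned}
\ell(s)&=\sum_{j=0}^{m-1}\theta_j^+=
\begin{cases}m(m+1)/2&(s\text{ even}),\\ \lfloor m^2/2\rfloor&(s\text{ odd}),\end{cases}\\
\kappa(s)&=\frac{(m-1)(m-2)(2m+3e)}6 .
\end{aligned}
\end{equation}
Expanding both sides shows that $d(s)=\ell(s)+\kappa(s)$. The first values are
\[
\begin{array}{c|ccccccccc}
s&2&3&4&5&6&7&8&9&10\\ \hline
\ell(s)&1&2&3&4&6&8&10&12&15\\
\kappa(s)&0&0&0&2&3&8&11&20&26\\
d(s)&1&2&3&6&9&16&21&32&41
\end{array}
\]

\subsection{Results}
Our first result gives the upper bounds.

\medskip\noindent\textbf{Main Result 1.} (Theorem \ref{thm:upper})
\textit{For every $R\ge m$ there is a recurrence of order at most $R$ and of
degree at most
\[
\ell(s)+\Bigl\lfloor\frac{\kappa(s)}{R+1-m}\Bigr\rfloor .
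\]
In particular, there is a recurrence of order at most $m$ whose degree is at most
Bostan's number $d(s)$.}

\medskip
For $R\ge m+\kappa(s)$ this bound equals $\ell(s)$, and then it is sharp.

\medskip\noindent\textbf{Main Result 2.} (Theorems \ref{thm:lower} and \ref{thm:ode})
\textit{The least degree of a recurrence of any order is exactly $\ell(s)$. This
is also the least order of a non-zero linear differential operator with polynomial
coefficients which annihilates $\sum_{n\ge0}A(n)z^n$.}

\subsection{Earlier techniques}
Section 3 is a form of reduction-based creative telescoping (see \cite{CHKL}),
combined with the symmetry $k\leftrightarrow n-k$ which also underlies the
order bound of \cite{Cu}, \cite{St}. Trade-offs between order and degree of the
above hyperbolic shape are studied for general hypergeometric terms in \cite{CK}
and, through desingularization, in \cite{CJKS}. The point here is to obtain the
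particular constants $\ell(s)$ and $\kappa(s)$.

Section 4 uses the cohomology-valued hypergeometric series of mirror symmetry
\cite{HKTY}, \cite{Ho}. For $s=5$, the corresponding series for a complete
intersection in $\PP^4\times\PP^4$, and its symmetric part, are studied by Hosono
and Takagi \cite[Sect.~6]{HT}. Setting $t'=-t$ in our series gives, up to
normalization, the deformation of $A(n)$ used by Straub and Zudilin \cite{SZ}. We
need to keep the variable $t+t'$, since it measures orders of vanishing in $n$.
Lemma \ref{lem:padic} uses an expansion modulo prime powers of the kind
introduced by Gessel \cite{Ge} for the Ap\'ery numbers.

\section{\textbf{The space of summands}}

\subsection{Telescoping relations}
Let $x,y$ be variables, and put
\[
N=x+y,\qquad\delta=x-y,\qquad w=\delta^2 .
\]
The symmetric polynomials in $x,y$ form the ring $\Q[N,w]$. For $f\in\Q[x,y]$ we set
\[
\langle f\rangle_n=\sum_{\substack{k+l=n\\ k,l\ge0}}\frac{f(k,l)}{(k!\,l!)^s}.
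\]
Since $\langle c(N)f\rangle_n=c(n)\langle f\rangle_n$, the symbol also makes sense
for $f\in\Q(N)[w]$ and large $n$. We write $\ff xi=x(x-1)\cdots(x-i+1)$ and define
\[
\varphi_i=(\ff xi)^s+(\ff yi)^s\in\Q[N,w],\qquad
\psi_i=\frac{\varphi_i}{(\ff Ni)^s}\qquad(i\ge0).
\]
Shifting the summation index gives
\begin{equation}\label{eq:psi}
\langle\psi_i\rangle_n=\frac{2A(n-i)}{n!^s}\qquad(n\ge i).
\end{equation}

For $g\in\Q[x,y]$ let
\[
\nabla g=x^sg(x-1,y)-y^sg(x,y-1).
\]
Then $\langle\nabla g\rangle_n=\langle g\rangle_{n-1}-\langle g\rangle_{n-1}=0$. We use
the elements
\[
\rho_j=2^{s-1}\nabla(\delta^{2j+1})\qquad(j\ge0).
\]
Substituting $2x=N+\delta$ and $2y=N-\delta$, we see that $\rho_j$ is the even
part, with respect to $\delta$, of $(\delta+N)^s(\delta-1)^{2j+1}$. Hence
$\rho_j\in\Q[N,w]$, and
\begin{equation}\label{eq:rho}
\rho_j=\lambda_jw^{m+j}+(\text{lower powers of }w),\qquad
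\lambda_j=\begin{cases}sN-2j-1&(s\text{ even}),\\ 1&(s\text{ odd}).\end{cases}
\end{equation}
Note that no $\lambda_j$ vanishes at an integer. We define
\[
\Lambda=\Q(N)[w]\Big/\sum_{j\ge0}\Q(N)\rho_j .
\]
By \eqref{eq:rho}, this is a vector space over $\Q(N)$ with basis
$1,w,\dots,w^{m-1}$. Coordinates and determinants in $\Lambda$ always refer to this
basis. From \eqref{eq:psi} and $\langle\rho_j\rangle_n=0$ we obtain:

\begin{lem}\label{lem:rel}
If a non-zero vector $(c_0,\dots,c_R)\in\Q[N]^{R+1}$ satisfies
$\sum_ic_i\psi_i=0$ in $\Lambda$, then it is a recurrence.
\end{lem}

\subsection{Behavior at infinity}
For a set $I$ of $m$ non-negative integers, let $\Delta_I\in\Q(N)$ be the
determinant of $(\psi_i)_{i\in I}$ in $\Lambda$. The degree of a rational function
is the degree of its numerator minus that of its denominator.

\begin{prop}\label{pro:infinity}
We have $\deg\Delta_I\le-m(m-1)$ for every $I$, with equality for
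$I=\{0,\dots,m-1\}$. In particular, $\varphi_0,\dots,\varphi_{m-1}$ is a basis of
$\Lambda$.
\end{prop}

\begin{proof}
Say that $f=\sum_bf_b(N)w^b\in\Q(N)[w]$ has weight at most $d$ if
$\deg f_b\le d-2b$ for all $b$. The element $\rho_j/\lambda_j$ is monic of degree
$m+j$ in $w$, and has weight at most $s+2j+1-e=2(m+j)$. Therefore reduction to the
basis does not increase the weight. Since $\psi_i$ has weight at most $0$, its
$b$-th coordinate has degree at most $-2b$. Summing over $0\le b<m$ gives the
inequality.

For $f$ of weight at most $0$, put
$\bar f(v)=\lim_{N\to\infty}f(N,N^2v)\in\Q[v]$. For
$f=N^{-2(m+j)}\rho_j/\lambda_j$ we have $\bar f=v^jq(v)$, where $q$ is the monic
polynomial of degree $m$ such that $q(\delta^2)$ is proportional to
\[
\delta\bigl((1+\delta)^s-(1-\delta)^s\bigr).
\]
Thus reduction does not change $\bar f$ modulo $q$. The roots of $q$ are the $m$
distinct numbers
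\[
v_a=\Bigl(\frac{\zeta_a-1}{\zeta_a+1}\Bigr)^2,\qquad
\zeta_a=\exp(2\pi\sqrt{-1}\,a/s)\quad(0\le a<m),
\]
and $\bar\psi_i(v_a)=2(1+\zeta_a)^{-si}$. The absolute values
$|1+\zeta_a|=2\cos(\pi a/s)$ are distinct. By the Vandermonde determinant,
$\bar\psi_0,\dots,\bar\psi_{m-1}$ are linearly independent modulo $q$. This means
that $N^{m(m-1)}\Delta_{\{0,\dots,m-1\}}$ has a non-zero limit as $N\to\infty$.
\end{proof}

\begin{rem}
For $s=2$ we have $\rho_0=(2N-1)w-N^2$ and $\varphi_1=(N^2+w)/2$. Hence $\psi_0=2$
and $\psi_1=N/(2N-1)$ in $\Lambda$. Lemma \ref{lem:rel} gives the familiar
relation $nA(n)=2(2n-1)A(n-1)$.
\end{rem}

\section{\textbf{The cohomology-valued series}}

\subsection{The symmetric part of the cohomology ring}
Let
\[
B=\Q[t,t']/(t^s,t'^s)=H^*(\PP^{s-1}\times\PP^{s-1},\Q),\qquad\ep=t+t',
\]
and let $B^+\subset B$ be the subring fixed by $t\leftrightarrow t'$.

\begin{lem}\label{lem:CG}
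As a $\Q[\ep]$-module,
\[
B^+\simeq\bigoplus_{j=0}^{m-1}\Q[\ep]/(\ep^{\,s+\theta_j}).
\]
All the exponents are positive, and $\dim_\Q\ep^sB^+=\ell(s)$.
\end{lem}

\begin{proof}
The space $\Q[t]/(t^s)$ is the irreducible $\mathfrak{sl}_2$-module of dimension $s$,
with multiplication by $t$ as the raising operator. Then $B^+$ is its symmetric
square, with raising operator $\ep$. By the Clebsch-Gordan formula, the irreducible
summands have dimensions $2s-1-4j=s+\theta_j$ for $0\le j<m$. Each summand is one
Jordan block of $\ep$.
\end{proof}

\subsection{Localization at an integer}
Fix an integer $r\ge0$, and let $\cO_r\subset\Q(N)$ be the local ring at $N=r$. We
make $B$ an $\cO_r$-algebra by $N\mapsto r+\ep$. Since all $\lambda_j$ are units in
$\cO_r$, the module
\[
\Lambda_r=\cO_r[w]\Big/\sum_{j\ge0}\cO_r\rho_j
\]
is free with basis $1,w,\dots,w^{m-1}$. In particular $\Lambda_r\subset\Lambda$.

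With the notation $(1+t)_k=(1+t)(2+t)\cdots(k+t)$, we define
\begin{equation}\label{eq:Gamma}
\Gamma_r(f)=\sum_{\substack{k+l=r\\ k,l\ge0}}
\frac{f(k+t,\,l+t')}{(1+t)_k^s\,(1+t')_l^s}\in B\qquad(f\in\Q[x,y]).
\end{equation}
We put $F_r=\Gamma_r(1)$, and $\Gamma_r=0$, $F_r=0$ for $r<0$. The constant term of
$F_r$ is $A(r)/r!^s$ for $r\ge0$.

\begin{prop}\label{pro:Gamma}
The map $\Gamma_r$ induces a surjective homomorphism of $\cO_r$-modules
$\Lambda_r\to B^+$. It sends $\varphi_i$ to $2F_{r-i}$, and so it kills $\varphi_i$
for $i>r$.
\end{prop}

\begin{proof}
We have $\Gamma_r(Nf)=(r+\ep)\Gamma_r(f)$, and $\Gamma_r$ intertwines
$x\leftrightarrow y$ with $t\leftrightarrow t'$. In $\Gamma_r(x^sg(x-1,y))$ the term
$k=0$ vanishes because $t^s=0$. In the other terms $(k+t)^s$ cancels the last
factor of $(1+t)_k^s$. The same applies to $y$, so that
\[
\Gamma_r\bigl(x^sg(x-1,y)\bigr)=\Gamma_{r-1}(g)=\Gamma_r\bigl(y^sg(x,y-1)\bigr).
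\]
This gives $\Gamma_r(\rho_j)=0$ and, by iteration, $\Gamma_r(\varphi_i)=2F_{r-i}$.

The ideals $((x-k)^s,(y-l)^s)$ with $k+l=r$ are pairwise comaximal. Given
$\beta\in B$, the Chinese remainder theorem therefore provides $f$ for which the term
$k=0$ of \eqref{eq:Gamma} is $\beta$ and the other terms vanish. If $\beta\in B^+$,
then $\frac12(f(x,y)+f(y,x))$ is also sent to $\beta$. This proves the surjectivity.
\end{proof}

The following estimate produces the common factor mentioned in the introduction.

\begin{prop}\label{pro:order}
Let $I$ be a set of $m$ non-negative integers, exactly $k$ of which are larger
than $r$. Then
\[
\ord_{N=r}\Delta_I\ge\sum_{j=m-k}^{m-1}\theta_j .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:CG} and Proposition \ref{pro:Gamma} we have a surjection
\[
\Lambda_r\longrightarrow\bigoplus_{j=0}^{m-1}\cO_r/(N-r)^{s+\theta_j}.
\]
Lift it to a homomorphism $\Lambda_r\to\cO_r^m$. The exponents are positive, so the
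lift is surjective by Nakayama's lemma. Both modules are free of rank $m$, so it is
an isomorphism. Computing determinants in these new coordinates changes them only
by a unit of $\cO_r$.

For $i>r$, the $j$-th new coordinate of $\varphi_i$ is divisible by
$(N-r)^{s+\theta_j}$. Each term in the expansion of $\det(\varphi_i)_{i\in I}$ takes
entries of the $k$ rows with $i>r$ from $k$ different columns. Since $\theta_j$
decreases with $j$, this determinant has order at least
$\sum_{j=m-k}^{m-1}(s+\theta_j)$. Finally, $(\ff Ni)^s$ has order $s$ at $N=r$ if
$i>r$, and order $0$ otherwise. Passing from $\varphi_i$ to $\psi_i$ thus lowers the
order by $ks$.
\end{proof}

\section{\textbf{Upper bounds for the degree}}

We fix $R\ge m$. In this section $I$ runs over the $m$-element subsets of
$\{0,\dots,R\}$, and the index of $\theta_j^\pm$ is always restricted to $0\le j<m$.

\subsection{A common denominator}
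Put $J=\lfloor sR/2\rfloor-m+1$, and define
\begin{equation}\label{eq:h}
h=\prod_{j=0}^{J-1}\lambda_j\cdot\prod_{r=0}^{R-1}(N-r)^{-o_r}\in\Q(N),\qquad
o_r=\sum_{j>r}\theta_j^+-\sum_{j\ge m-R+r}\theta_j^- .
\end{equation}

\begin{prop}\label{pro:h}
Every $h\Delta_I$ is a polynomial, of degree at most
\[
E=(R+1-m)\,\ell(s)+\kappa(s).
\]
For $I=\{0,\dots,m-1\}$ the degree is exactly $E$.
\end{prop}

\begin{proof}
Let $0\le r<R$. The number $k$ of elements of $I$ larger than $r$ satisfies
$m-r-1\le k\le R-r$, that is, $m-R+r\le m-k\le r+1$. Proposition \ref{pro:order} gives
\[
\ord_{N=r}\Delta_I\ge\sum_{j\ge m-k}\theta_j^+-\sum_{j\ge m-k}\theta_j^-\ge o_r .
\]
Hence $h\Delta_I$ is regular at $0,1,\dots,R-1$.

The elements $\varphi_i$ ($i\in I$) and $\rho_j$ ($0\le j<J$) have degree at most
$\lfloor sR/2\rfloor=m+J-1$ in $w$. Their coefficients form a square matrix over
$\Q[N]$. By \eqref{eq:rho}, its determinant is
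\[
\pm\prod_{j=0}^{J-1}\lambda_j\cdot\prod_{i\in I}(\ff Ni)^s\cdot\Delta_I .
\]
Since this is a polynomial, $h\Delta_I$ is also regular at every other point of
$\mathbb C$.

It remains to compute $\deg h$. In $\sum_{r=0}^{R-1}o_r$ the term $\theta_j^+$ occurs
$j$ times, and the term $\theta_j^-$ occurs $R+1-m+j$ times. Therefore
\[
\deg h=eJ+(R+1-m)\sum_j\theta_j^--\sum_jj\,\theta_j .
\]
From $\theta_j=2m-2+e-4j$ we find
\[
\sum_j\theta_j=em,\qquad
\sum_j\theta_j^-=\ell(s)-em,\qquad
\sum_jj\,\theta_j=m(m-1)\Bigl(\frac e2-\frac{m+1}3\Bigr).
\]
For $e=1$ we have $J=Rm-m+1=(R+1-m)m+(m-1)^2$. In both parities we obtain
\begin{align*}
\deg h-m(m-1)
&=(R+1-m)\ell(s)+e(m-1)^2+m(m-1)\Bigl(\frac{m-2}3-\frac e2\Bigr)\\
&=(R+1-m)\ell(s)+\frac{m(m-1)(m-2)}3+\frac{e(m-1)(m-2)}2 ,
\end{align*}
which is $E$. The claims on the degrees now follow from Proposition \ref{pro:infinity}.
\end{proof}

\subsection{Recurrences of small degree}
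The last step is a standard fact on minimal polynomial bases \cite{Fo}, which we
phrase in terms of vector bundles.

\begin{thm}\label{thm:upper}
For every $R\ge m$ there is a recurrence of order at most $R$ and degree at most
$\ell(s)+\lfloor\kappa(s)/(R+1-m)\rfloor$. For $R=m$ this bound is $d(s)$.
\end{thm}

\begin{proof}
By Proposition \ref{pro:infinity}, the map $\Q(N)^{R+1}\to\Lambda$ given by
$(c_i)\mapsto\sum c_i\psi_i$ is surjective. Its kernel extends to a subbundle
$\mathcal K\subset\cO_{\PP^1}^{R+1}$ of rank $R+1-m$ on the projective line over $\Q$.
We write
\[
\mathcal K\simeq\bigoplus_{a=1}^{R+1-m}\cO_{\PP^1}(-d_a).
\]
The sum $\sum d_a$ is the degree of the quotient bundle. This is the degree of the
associated map from $\PP^1$ to the Grassmannian, whose Pl\"ucker coordinates are
proportional to the polynomials $h\Delta_I$. Thus $\sum d_a\le E$ by Proposition
\ref{pro:h}, and some $d_a$ is at most $\lfloor E/(R+1-m)\rfloor$. The corresponding
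summand gives a non-zero vector of polynomials of degree at most $d_a$ in the
kernel. It is a recurrence by Lemma \ref{lem:rel}.
\end{proof}

\section{\textbf{The least degree and the differential equation}}

\subsection{Recurrences as relations in $\Lambda$}
For a lower bound we must deal with every recurrence, so we need the converse of
Lemma \ref{lem:rel}.

\begin{lem}\label{lem:moments}
Let $G(t,t')$ be a symmetric homogeneous polynomial over $\Q$. If
$\sum_{b=0}^a\binom ab^sG(b,a-b)=0$ for all $a\ge1$, then $G=0$.
\end{lem}

\begin{proof}
Write $G=\sum_j\gamma_j(t+t')^{d-2j}(t-t')^{2j}$. The hypothesis reads
\[
\sum_j\gamma_j\mu_j(a)=0,\qquad
\mu_j(a)=\sum_{b=0}^a\binom ab^s\Bigl(\frac{2b-a}a\Bigr)^{2j}.
\]
A single term with $1\le|2b-a|\le2$ shows that $\mu_j(a)\ge a^{-C}2^{sa}$ for large
$a$, where $C$ depends only on $j$ and $s$. Fix $\eta>0$. The terms of $\mu_{j+1}(a)$
with $|2b-a|>\eta a$ have a sum which is exponentially small compared with $2^{sa}$.
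The other terms have sum at most $\eta^2\mu_j(a)$. Hence $\mu_{j+1}(a)/\mu_j(a)\to0$
as $a\to\infty$, and $\gamma_0,\gamma_1,\dots$ vanish in turn.
\end{proof}

\begin{lem}\label{lem:padic}
Every recurrence $(c_0,\dots,c_R)$ satisfies $\sum_ic_i\psi_i=0$ in $\Lambda$.
\end{lem}

\begin{proof}
Reduce $\sum c_i\psi_i$ to the basis and clear denominators. We obtain
$f=\sum_{j<m}f_j(N)w^j\in\Q[N,w]$ with $\langle f\rangle_n=0$ for all large $n$, and we
have to show that $f=0$.

Fix $r\ge0$. Let $\Phi(t,t')$ be the sum \eqref{eq:Gamma}, now regarded as a symmetric
rational function, or as its Taylor series in $\Q[[t,t']]$. We claim that $\Phi$ has
no terms of total degree less than $s$.

Fix $a\ge1$, and let $p>r$ be a prime so large that $f$ is $p$-integral and
$\langle f\rangle_n=0$ for $n=r+pa$. The Taylor coefficients of $\Phi$ are then
$p$-integral. Consider the equation
\[
\sum_{k=0}^n\binom nk^sf(k,n-k)=0 .
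\]
If the least non-negative residue of $k$ modulo $p$ exceeds $r$, the $k$-th term is
divisible by $p^s$, by Lucas' theorem. The other indices are $k=k_0+pb$ with
$0\le k_0\le r$ and $0\le b\le a$. For these,
\[
\binom nk=\binom{pa}{pb}\frac{(1+pa)_r}{(1+pb)_{k_0}\,(1+p(a-b))_{r-k_0}} .
\]
Since $(1+pa)_r$ is prime to $p$, we obtain
\[
\sum_{b=0}^a\binom{pa}{pb}^s\Phi\bigl(pb,p(a-b)\bigr)\equiv0\pmod{p^s}.
\]
Suppose that the lowest non-zero homogeneous part $G$ of $\Phi$ has degree $d<s$. We
divide by $p^d$ and use $\binom{pa}{pb}\equiv\binom ab\pmod p$. This gives
$\sum_b\binom ab^sG(b,a-b)\equiv0\pmod p$. The left hand side does not depend on $p$,
and $p$ is arbitrarily large, so it is zero. As $a$ is arbitrary, this contradicts
Lemma \ref{lem:moments}. The claim is proved.

Now compose $\Gamma_r$ with the substitution $t'=-t$. By Proposition \ref{pro:Gamma} we
obtain a surjection from $\Lambda_r/(N-r)\Lambda_r$ onto the even part of $\Q[t]/(t^s)$.
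Both spaces have dimension $m$, so it is an isomorphism. By the claim it kills $f$.
Hence $f_j(r)=0$ for every $j$. This holds for all $r\ge0$, and so $f=0$.
\end{proof}

\subsection{Zeros of the leading coefficient}
Let $(c_0,\dots,c_R)$ be a recurrence and let $r\ge0$. We multiply the relation of
Lemma \ref{lem:padic} by $(N-r)^s$. Every term then lies in $\Lambda_r$, and for $i>r$
the $i$-th term is an $\cO_r$-multiple of $\varphi_i$. Applying $\Gamma_r$, we obtain
\begin{equation}\label{eq:key}
\ep^s\sum_{i=0}^{\min(r,R)}\frac{c_i(r+\ep)}{\bigl(\ff{(r+\ep)}{i}\bigr)^s}\,F_{r-i}=0
\qquad\text{in }B^+ .
\end{equation}
The denominators here are units.

\begin{thm}\label{thm:lower}
Every recurrence with $c_0\ne0$ satisfies
\[
\sum_{r\ge0}\ord_{N=r}c_0\ \ge\ \ell(s).
\]
The least degree of a recurrence of any order is $\ell(s)$.
\end{thm}

\begin{proof}
Let $M_r\subset B^+$ be the $\Q[\ep]$-submodule generated by $\ep^sF_0,\dots,\ep^sF_r$,
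and put $M_{-1}=0$. The quotient $M_r/M_{r-1}$ is cyclic. By \eqref{eq:key} it is killed
by $c_0(r+\ep)$. Since $\ep$ is nilpotent, it follows that
\[
\dim_\Q M_r/M_{r-1}\le\ord_{N=r}c_0 .
\]
By Proposition \ref{pro:infinity}, the determinant of $\varphi_0,\dots,\varphi_{m-1}$ is a
unit of $\cO_r$ for large $r$. These elements then generate $\Lambda_r$, so
$F_r,\dots,F_{r-m+1}$ generate $B^+$ by Proposition \ref{pro:Gamma}. Thus $M_r=\ep^sB^+$
for large $r$. This space has dimension $\ell(s)$ by Lemma \ref{lem:CG}, and the
inequality follows.

After a shift of $n$, which does not change the degree, every recurrence has $c_0\neq0$.
Its degree is therefore at least $\ell(s)$. Theorem \ref{thm:upper} with
$R=m+\kappa(s)$ shows that this value is attained.
\end{proof}

We have $\ell(s)=s-1$ for $s\le5$, while $\ell(s)\ge2s-6>s-1$ for $s\ge6$. This proves the
statement on Franel's degree made in the introduction.

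\subsection{The differential equation}

\begin{thm}\label{thm:ode}
Every recurrence \eqref{eq:rec} holds for all $n\ge0$. The least order of a non-zero
linear differential operator with polynomial coefficients which annihilates
$Y(z)=\sum_{n\ge0}A(n)z^n$ is $\ell(s)$.
\end{thm}

\begin{proof}
Since $s\ge2$, we have $\ep^s\ne0$ in $B$. The sum in \eqref{eq:key} is therefore not a
unit of the local ring $B$, and its constant term vanishes. That constant term is
$r!^{-s}\sum_ic_i(r)A(r-i)$. This proves the first claim.

Put $\vartheta=z\,d/dz$. After multiplication by a power of $z$, any differential operator
with polynomial coefficients has the form $\sum_iz^ic_i(\vartheta+i)$, and its order is
$\max_i\deg c_i$. It annihilates $Y$ if and only if \eqref{eq:rec} holds for all $n\ge0$.
The second claim now follows from the first and Theorem \ref{thm:lower}.
\end{proof}

\section{\textbf{The remaining half of Bostan's conjecture}}

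Take $R=m$. By Proposition \ref{pro:infinity} and Lemmas \ref{lem:rel} and
\ref{lem:padic}, a recurrence of order at most $m$ is unique up to a factor in $\Q(N)$.
Cramer's rule gives it as
\[
C_i=(-1)^i\,h\,\Delta_{\{0,\dots,m\}\setminus\{i\}}\qquad(0\le i\le m).
\]
By Proposition \ref{pro:h} the $C_i$ are polynomials, and their largest degree is exactly
$d(s)$. We conclude:

\begin{prop}
The least degree of a recurrence of order at most $m$ is
\[
d(s)-\deg\gcd(C_0,\dots,C_m).
\]
It lies between $\ell(s)$ and $d(s)$.
\end{prop}

Bostan's conjecture is thus equivalent to the statement that the explicit polynomials
$C_0,\dots,C_m$ have no common zero. This holds for $s\le4$, where $\ell(s)=d(s)$, and for
those $s$ for which \eqref{eq:bostan} has been checked by computation (see \cite{Pe},
\cite{SZ}). We have no proof for general $s$.

\end{document}
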